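\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cohproj}{\operatorname{cohproj}}
\newcommand{\pcproj}{\operatorname{pcproj}}
\newcommand{\QGr}{\operatorname{QGr}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
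\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}

\title[Noncommutative abelian varieties with real multiplication]
{Homogeneous coordinate algebras of noncommutative abelian varieties with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk described noncommutative two-tori with real multiplication by graded algebras built from autoequivalences of the derived category of an elliptic curve. We extend this description to abelian varieties of any dimension. The category attached to a real N\'eron--Severi class with real multiplication is the category of pseudo-coherent graded modules over a Koszul algebra, taken up to finite-dimensional modules. This algebra is coherent for abelian surfaces, but need not be coherent in any higher dimension. For principal polarizations we find the best numerical criteria for ampleness and for the Koszul property that are valid in all dimensions.
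\end{abstract}

\maketitle

\centerline{\sc Introduction}

\bigskip

Let $X$ be an elliptic curve. A real number $\theta$ determines a $t$-structure on $D^b(X)$ with heart $\CC^\theta$. Over $\mathbb C$ and for irrational $\theta$ this heart is the category of holomorphic bundles on a noncommutative two-torus \cite{P-class}. The main result of Polishchuk's paper \cite{P} (Theorem 3.4) says that for a quadratic irrationality $\theta$ there are an autoequivalence $F$ and a stable object $E$ such that
$$A_{F,E}=\bigoplus_{n\ge0}\Hom(E,F^nE)$$
is a coherent algebra and $\CC^\theta\simeq\cohproj A_{F,E}$. These algebras and their relatives were studied further in \cite{Pl}, \cite{V}, \cite{CN}, always on elliptic curves. The introduction to \cite{P} asks for an extension to higher dimension, in particular to abelian varieties.

For an abelian variety $X$ of dimension $g$ and a class $\theta\in\NS(X)_\R$, a subcategory $\CC^\theta\subset D^b(X)$ was recently defined in \cite{P-bound}. It is proved there that $\CC^\theta$ is the heart of a $t$-structure when $g=2$. Huang, Jiang, Lahoz and Yang \cite{HJLY} then showed that the $t$-structure need not exist when $g=3$. So in general there is no heart to which the reconstruction theorems of \cite{AZ} and \cite{P-coh} could be applied.

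We show that the description by graded algebras nevertheless holds in every dimension. One has to replace coherent modules by \emph{pseudo-coherent} ones, that is, by modules having a resolution by finitely generated free modules. Write $\pcproj A$ for the category of such modules up to finite-dimensional ones. It coincides with $\cohproj A$ when $A$ is coherent. Suppose that $\theta$ has \emph{real multiplication}, in the sense that the inverse of some autoequivalence $F$ contracts the slopes of semihomogeneous bundles towards $\theta$ (see \ref{rmsec}). Our main result, Theorem \ref{mainthm}, provides a simple semihomogeneous bundle $E$ such that $A=A_{F,E}$ is Koszul and
$$\CC^\theta\simeq\pcproj A,\qquad D(\Qcoh X)\simeq D(\QGr A).$$
Here $\QGr A$ is the category of all graded modules modulo torsion. For arbitrary $\theta$ the same holds with a $\Z$-algebra. We also prove that $A$ is coherent exactly when the $t$-structure exists. Hence for abelian surfaces the theorem of \cite{P} holds in its original form. For every $g\ge3$ and in every characteristic that form is false (Proposition \ref{noncohprop}).

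In section \ref{ppavsec} we consider principally polarized varieties, where $\SL_2(\Z)$ acts on $D^b(X)$ up to shifts. A pair $(F,E)$ then has the same two discrete invariants as in \cite{P}: the trace $N$ of the matrix of $F$, and an integer $M$ with $\dim A_1=M^g$. For elliptic curves it is shown in \cite{P} that the sequence $(F^nE)$ is ample if and only if $M\ge N-1$, and that $A$ is Koszul if and only if $M\ge N+2$. In every dimension we prove ampleness for $M\ge N$ and the Koszul property for $M\ge N+2$ (Theorem \ref{ppavthm}). The second bound cannot be lowered in any dimension, and the first cannot be lowered in any dimension $g\ge2$. In the limiting case $N=2$ the second bound is Kempf's bound $M\ge4$ for the section ring of $\OO(M\Theta)$ \cite{K}. We do not decide the borderline cases $M=N\pm1$ for each individual variety.

As in \cite{P}, resolutions are constructed by iterating twist functors. For $g\ge2$ these functors are not equivalences and do not preserve semihomogeneous objects, so it is not enough to follow numerical classes. We bound instead the amount of positivity that an arbitrary complex loses under a twist. This rests on the generic vanishing techniques of \cite{PP} and \cite{JP}, which were applied to multiplication maps of semihomogeneous bundles in \cite{Pa} and \cite{AP}. The reconstruction argument of section \ref{projsec} adapts \cite{AZ} and \cite{P-coh}. A similar relation between coherence and $t$-structures is known for tilting complexes \cite{Mi}.

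\medskip
\noindent{\it Convention}. The ground field $k$ is algebraically closed, of any characteristic, and $X$ is an abelian variety of dimension $g\ge1$. Tensor products and the dual $K^\vee$ are derived. We denote by $(D^{\le0},D^{\ge0})$ the standard $t$-structure. For $\mu,\nu\in\NS(X)_\R$ we write $\mu<\nu$ if $\nu-\mu$ is ample, and $\mu\le\nu$ if $\mu<\nu$ or $\mu=\nu$.

\section{Preliminaries on derived categories of abelian varieties}

\subsection{Semihomogeneous bundles and positivity}

We identify $\NS(X)_\R$ with the symmetric part of $\Hom(X,\hat X)_\R$. The Fourier--Mukai transform, in either direction, is denoted by $\Phi$. By \cite{Mu2},
\begin{equation}\label{FM}
\Phi\Phi(K)\simeq(-1)^*K[-g],\qquad \Phi(K^\vee)\simeq(-1)^*\Phi(K)^\vee[-g].
\end{equation}

For $\mu\in\NS(X)_\Q$ let $\VV_\mu$ be the class of nonzero semihomogeneous bundles of slope $c_1/\operatorname{rk}=\mu$. We use the following facts from \cite{Mu1} and \cite{Mu2}. The class $\VV_\mu$ contains a simple bundle, unique up to tensoring with $\Pic^0(X)$, and consists of the successive extensions of such bundles. Duals, tensor products, pull-backs by homomorphisms and push-forwards by isogenies of semihomogeneous bundles are semihomogeneous, with the evident slopes. If $\mu>0$ then the cohomology of $V\in\VV_\mu$ is nonzero and concentrated in degree $0$, and $\Phi(\VV_\mu)=\VV_{-\mu^{-1}}$. Also, $\Phi$ takes nonzero sheaves of finite length to $\VV_0$.

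Following \cite{P-bound}, set
$$\UU_\mu=\{K\in D^b(X):\ \Hom^{>0}(V,K)=0\text{ for all }V\in\VV_\mu\}.$$
It is enough to test simple $V$. Hence $\UU_\mu\boxtimes\UU_\nu\subset\UU_{p_1^*\mu+p_2^*\nu}$. Clearly, $\UU_\mu\otimes\VV_\nu\subset\UU_{\mu+\nu}$, and $\VV_\mu\subset\UU_\nu$ for $\nu<\mu$. For an isogeny $\pi$ one has $\pi^!\simeq\pi^*$, so $\pi^*\UU_\mu\subset\UU_{\pi^*\mu}$ and $\pi_*\UU_{\pi^*\mu}\subset\UU_\mu$ by adjunction. By base change, $K\in\UU_0$ if and only if $\Phi(K)\in D^{\le0}$.

We call $K$ a \emph{GV-object} if the support of the $i$-th cohomology sheaf of $\Phi(K)$ has codimension at least $i$ for all $i$. The next lemma is essentially known (cf.\ \cite{PP} and \cite[Prop.~2.1]{P-bound}).

\begin{lem}\label{poslem}
(i) If $K$ is a GV-object and $K'\in\UU_0$ then $K\otimes K'\in\UU_0$.

\noindent (ii) If $\nu<\mu$ then $\UU_\mu\subset\UU_\nu\subset D^{\le0}$.

\noindent (iii) If $\nu<\mu$ and $\Hom^{<0}(\VV_\nu,K)=0$ then $\Hom^{<0}(\VV_\mu,K)=0$.
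\end{lem}

\begin{proof}
(i) Since $\Phi$ is an equivalence, \eqref{FM} gives
$$R\Ga(X,K\otimes K')\simeq R\Ga(\hat X,\Phi(K)\otimes(-1)^*\Phi(K'))[g].$$
We have $\Phi(K')\in D^{\le0}$, and the $i$-th cohomology sheaf of $\Phi(K)$ is supported in dimension at most $g-i$. So the right-hand side has no cohomology in positive degrees. The same applies to $K'\otimes\alpha$ for $\alpha\in\Pic^0(X)$.

(ii) Let $K\in\UU_\mu$, $V\in\VV_\nu$, $W\in\VV_{\mu-\nu}$ and $K'=K\otimes V^\vee$. Then $K'\otimes W^\vee\in\UU_0$, so $K'\otimes W^\vee\otimes W\in\UU_0$ by (i). Let $i$ be maximal such that $H^i(X,K'\otimes\alpha)\ne0$ for some $\alpha\in\Pic^0(X)$. Some twist $U$ of $W^\vee\otimes W$ by $\Pic^0(X)$ has a filtration with factors in $\Pic^0(X)$ and with top factor $\alpha$. By maximality of $i$ the map $H^i(X,K'\otimes U)\to H^i(X,K'\otimes\alpha)$ is surjective. Hence $i\le0$, and $K\in\UU_\nu$. Testing against very negative line bundles now gives the second inclusion.

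(iii) By Serre duality the assumption says that $K^\vee[g]\in\UU_{-\nu}$, so (ii) applies.
\end{proof}

\begin{ex}
Let $H$ be an ample line bundle and $I_x$ the ideal sheaf of a point. Then $\Phi(I_x\otimes H)$ is the complex $\Phi(H)\to\Phi(\OO_x)$ in degrees $0,1$. Its differential is generically surjective, because a general translate of a divisor in $|H|$ misses $x$. So $I_x\otimes H$ is a GV-object. If $V\in\VV_\mu$ and $\mu>[H]$, Lemma \ref{poslem}(i) gives $H^1(X,I_x\otimes V)=0$. Thus $V$ is globally generated.
\end{ex}

\subsection{The categories $\CC^\theta$ and real multiplication}\label{rmsec}

For $\theta\in\NS(X)_\R$ set
$$D^{\theta,\le0}=\bigcup_{\mu>\theta}\UU_\mu,\qquad
D^{\theta,\ge0}=\{K:\ \Hom^{<0}(\VV_\mu,K)=0\text{ for all }\mu>\theta\},$$
and $\CC^\theta=D^{\theta,\le0}\cap D^{\theta,\ge0}$. We write $D^{\theta,\le n}$ and $D^{\theta,\ge n}$ for the shifts by $[-n]$. The union is directed, so these subcategories are closed under extensions. One has
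\begin{equation}\label{incl}
D^{\le-g}\subset D^{\theta,\le0}\subset D^{\le0},\qquad D^{\ge0}\subset D^{\theta,\ge0}.
\end{equation}
The category $\CC^\theta$ contains the sheaves $\OO_x$, and contains $\VV_\mu$ for $\mu>\theta$. By \cite[Prop.~3.1]{P-bound} it is the category denoted there by $\mathcal H_\theta$. For $g=1$ it is the category $\CC^\theta$ of \cite{P}. The following result will be used only to obtain coherence.

\begin{thm}[{\cite[1.2]{P}, \cite[Thm.~4.9]{P-bound}}]\label{surfthm}
If $g\le2$ then $(D^{\theta,\le0},D^{\theta,\ge0})$ is a $t$-structure on $D^b(X)$ for every $\theta\in\NS(X)_\R$.
\end{thm}

\begin{defi}
An exact autoequivalence $G$ of $D^b(X)$ is a \emph{contraction at $\theta$} if there are a rational class $\nu>\theta$ and a map $\mu\mapsto G\mu$ from
$$I=\{\mu\in\NS(X)_\Q:\ \theta<\mu\le\nu\}$$
to itself, preserving the relation $<$, such that $G(\VV_\mu)=\VV_{G\mu}$ for $\mu\in I$ and $G^n\nu\to\theta$ as $n\to\infty$. If such $G$ exists, we say that $\theta$ has \emph{real multiplication}.
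\end{defi}

In this situation $G\nu<\nu$ and $G(\UU_\mu)=\UU_{G\mu}$ for $\mu\in I$. By Lemma \ref{poslem}, $G(\CC^\theta)=\CC^\theta$.

Every autoequivalence $G$ determines a symplectic automorphism $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $X\times\hat X$ \cite{O}. Its action on graphs is the fractional-linear transformation $G\mu=(c+d\mu)(a+b\mu)^{-1}$ of $\NS(X)_\R$. If $\mu$ is rational and $G\mu$ is defined, then $G(\VV_\mu)=\VV_{G\mu}[s(\mu)]$ for some integer $s(\mu)$ (see \cite[Sec.~2, 3]{P-phases}).

\begin{lem}\label{fixlem}
Suppose that $G\theta=\theta$ and that the differential of the transformation $G$ at $\theta$ has spectral radius less than $1$. Then a shift of $G$ is a contraction at $\theta$.
\end{lem}

\begin{proof}
For a suitable norm, $G$ is a contracting map of a small ball $B$ around $\theta$. Its differential at $\mu$ is $\delta\mapsto\hat u\delta u$ with $u=(a+b\mu)^{-1}$, and this preserves the ample cone. So $G$ preserves the relation $<$ on $B$. For rational $\mu<\mu'$ in $B$, both $\Hom^\bullet(\VV_\mu,\VV_{\mu'})$ and $\Hom^\bullet(\VV_{G\mu},\VV_{G\mu'})$ are nonzero and concentrated in degree $0$. Hence $s(\mu)=s(\mu')$.

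Let $T$ be the differential at $\theta$. Choose $h>0$ and set $\delta=\sum_{j\ge0}T^jh>0$. For $\nu=\theta+t\delta$ we have $\nu-G\nu=th+O(t^2)$. So for small $t>0$ we have $G\nu<\nu$, and all classes between $\theta$ and $\nu$ are close to $\theta$. Replace $\nu$ by a nearby rational class. Then $I\subset B$, and $G[-s(\nu)]$ is a contraction.
\end{proof}

In particular, if $\Theta$ is a principal polarization and $t$ is a real quadratic irrationality, then $t\Theta$ has real multiplication (see \ref{ppavsec}). The next lemma gives contractions on every abelian variety.

\begin{lem}\label{CClem}
Let $C$ and $C'$ be ample line bundles on $X$ and $\hat X$, with classes $c$ and $c'$. Suppose that all eigenvalues of $c'c\in\End(X)$ are greater than $4$. Then
$$G=\Phi\circ(\otimes C')\circ\Phi\circ(\otimes C)$$
is a contraction at some $\theta<-c'^{-1}$, and one can take $\nu=0$.
\end{lem}

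\begin{proof}
The element $a=c'c$ is symmetric for the Rosati involution of $c$. For a real function $f$ on its spectrum, $cf(a)$ lies in $\NS(X)_\R$, and it is ample if $f>0$. For $\tau>4$ let $u(\tau)\in(1/\tau,1/2)$ be the smaller root of $u^{-1}+(1-u)^{-1}=\tau$. Set $\theta=-cu(a)$, so that $\theta<-ca^{-1}=-c'^{-1}$. For $\mu>\theta$ we have $c+\mu>0$ and
$$c'-(c+\mu)^{-1}>c'-(c+\theta)^{-1}=-\theta^{-1}>0.$$
Hence $G(\VV_\mu)=\VV_{G\mu}$ with $G\mu=-(c'-(c+\mu)^{-1})^{-1}$. This map preserves $<$, and $\theta<G\mu<0$. Finally, $G^n0=-cu_n(a)$, where $u_0=0$ and $u_{n+1}^{-1}=\tau-(1-u_n)^{-1}$. The sequence $u_n(\tau)$ increases to $u(\tau)$.
\end{proof}

\section{Twist functors and Koszul algebras}

\subsection{Algebras attached to sequences of bundles}

A \emph{$\theta$-sequence} is a sequence of simple bundles $E_n\in\VV_{\mu_n}$, $n\ge0$, such that $\mu_0>\mu_1>\cdots$ and $\mu_n\to\theta$. Note that $\Hom(E_n,E_m)=0$ for $n<m$, and $\Hom^{>0}(E_n,E_m)=0$ for $n>m$. Let
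$$A=\bigoplus_{0\le m\le n}\Hom(E_n,E_m)$$
be the corresponding $\Z$-algebra. An $A$-module $M=\bigoplus_{n\ge0}M_n$ is a contravariant linear functor on the category formed by the $E_n$. For $K\in D^b(X)$ we have the modules
$$\Ga^i(K)=\bigoplus_{n\ge0}\Hom^i(E_n,K),\qquad\Ga(K)=\Ga^0(K).$$
The module $\Ga(E_n)$ lives in degrees $\ge n$ and is projective, with $\Hom_A(\Ga(E_n),M)=M_n$. We call $A$ \emph{Koszul} if every module $\Ga(E_m)_{>m}$ has a resolution whose $j$-th term ($j\ge0$) is a finite sum of copies of $\Ga(E_{m+1+j})$.

If $E_n=F^{-n}E$ for an autoequivalence $F$, then $A$-modules are the nonnegatively graded right $A_{F,E}$-modules, and $\Ga(E_n)=A_{F,E}(-n)$. In this case we identify $A$ with $A_{F,E}$, and the Koszul property has its usual meaning.

For a bundle $E$, the left twist $L_E$ is defined by the exact triangle
$$L_E(K)\to\RHom(E,K)\otimes E\to K\to L_E(K)[1].$$
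A $\theta$-sequence is \emph{strongly ample} if for every $K\in D^{\theta,\le0}$ one has $L_{E_n}(K)\in D^{\theta,\le0}$ for $n\gg0$. Suppose that the $t$-structure associated with $\theta$ exists. Then for $K\in\CC^\theta$ and $n\gg0$ this condition makes $\Hom(E_n,K)\otimes E_n\to K$ surjective, and $\Hom^1(E_n,K)=0$. So it implies ampleness in the sense of \cite{P}.

\begin{prop}\label{Koszulprop}
Let $(E_n)$ be a $\theta$-sequence. Suppose that there are rational classes $\nu_n$ with $\mu_n>\nu_n>\mu_{n+1}$ such that $L_{E_n}(\UU_{\nu_{n-1}})\subset\UU_{\nu_n}$ for all $n\ge1$. Then $(E_n)$ is strongly ample and $A$ is Koszul.
\end{prop}

\begin{proof}
Every object of $D^{\theta,\le0}$ lies in $\UU_{\nu_{n-1}}$ for $n\gg0$. This gives the first assertion.

Fix $m$. Set $K_m=E_m$ and $K_n=L_{E_n}(K_{n-1})$ for $n>m$. By induction $K_n\in\UU_{\nu_n}\cap D^{\ge0}$. Hence $\RHom(E_l,K_n)$ is concentrated in degree $0$ for $l>n$. Since $E_n$ is simple, the defining triangles give exact sequences
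$$0\to\Ga(K_n)_{>n}\to\Hom(E_n,K_{n-1})\otimes\Ga(E_n)\to\Ga(K_{n-1})_{>n-1}\to0$$
for $n>m$. Splicing them we get the required resolution of $\Ga(E_m)_{>m}$.
\end{proof}

The next lemma shows that the hypothesis can always be met.

\begin{lem}\label{twistlem}
For any rational classes $\nu'<\nu$ there is a simple bundle $E\in\VV_\mu$, with $\nu'<\mu<\nu$, such that $L_E(\UU_\nu)\subset\UU_{\nu'}$.
\end{lem}

\begin{proof}
Fix an ample line bundle $H$ of class $h$. Let $p$ be a large prime, different from the characteristic and not dividing $\chi(H)$. The set $p^{-2}(h+p\NS(X))$ contains a point $\mu$ at distance $O(1/p)$ from $(\nu+\nu')/2$. For large $p$ we have
$$p^2(\nu-\mu)>3h,\qquad p^2(\mu-\nu')>3h.$$
Let $\NN$ be a line bundle of class $p^2\mu$, let $\pi:X\to X$ be the multiplication by $p$, and set $E=\pi_*\NN\in\VV_\mu$. The homomorphisms $X\to\hat X$ defined by $\NN$ and by $H$ agree on $\ker\pi$, so they are injective there. Hence
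$$\End(E)=\bigoplus_{x\in\ker\pi}\Hom(t_x^*\NN,\NN)=k.$$

Let $K\in\UU_\nu$. We first show that $L_\NN(\pi^*K)\in\UU_{p^2\nu'}$. Take $V\in\VV_{p^2\nu'}$. Both $K_1=\pi^*K\otimes\NN^{-1}$ and $K_2=\NN\otimes V^\vee$ lie in $\UU_{3h}$. Let $d,s:X\times X\to X$ be the difference and the sum. The evaluation map is given by restriction to the diagonal, whose ideal sheaf is $d^*I_0$. Therefore
\begin{equation}\label{diag}
\RHom(V,L_\NN(\pi^*K))\simeq R\Ga\bigl(X\times X,\ d^*(I_0\otimes H)\otimes K_3\bigr),
\end{equation}
where $K_3=(K_1\boxtimes K_2)\otimes d^*H^{-1}$. We have $K_3\in\UU_\lambda$ with
$$\lambda=3p_1^*h+3p_2^*h-d^*h=p_1^*h+p_2^*h+s^*h>0,$$
so $K_3\in\UU_0$. An automorphism of $X\times X$ takes $d^*(I_0\otimes H)$ to $(I_0\otimes H)\boxtimes\OO_X$. The latter has transform $\Phi(I_0\otimes H)\boxtimes\OO_0[-g]$, so it is a GV-object. By Lemma \ref{poslem}(i), the complex \eqref{diag} has no cohomology in positive degrees, as required.

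By adjunction, the evaluation map for $E$ is the composition
$$\RHom(\NN,\pi^*K)\otimes\pi_*\NN\to\pi_*\pi^*K\to K,$$
where the second arrow is the trace. The kernel $U$ of the trace $\pi_*\OO_X\to\OO_X$ is a sum of line bundles in $\Pic^0(X)$. So we get an exact triangle
$$\pi_*L_\NN(\pi^*K)\to L_E(K)\to U\otimes K\to\cdots$$
whose outer terms lie in $\UU_{\nu'}$.
\end{proof}

\subsection{Numerical criteria for principal polarizations}\label{ppavsec}

In this subsection $\Theta$ is a principal polarization, and a real number $x$ also denotes the class $x\Theta$. Let $\VV_\infty$ be the class of nonzero sheaves of finite length. We identify $\hat X$ with $X$. Let $\GG$ be the group generated by $\Phi$, the shifts, the translations, and tensoring with $\OO(\Theta)$ and with $\Pic^0(X)$.

Up to shifts, $\Phi$ and $\otimes\OO(\Theta)$ permute the classes $\VV_x$, $x\in\Q\cup\{\infty\}$, by $x\mapsto-1/x$ and $x\mapsto x+1$. This gives a surjection $\GG\to\SL_2(\Z)/\{\pm1\}$. A vector $(d,r)$ has slope $d/r$ and rank $r$. The vector of a bundle in $\VV_x$ is the primitive vector of slope $x$ and positive rank. As in \cite{P}, we set $\chi((d,r),(d',r'))=rd'-dr'$.

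Let $F\in\GG$ have matrix $\gamma\in\SL_2(\Z)$ with trace $N\ge3$, and let $\theta$ be the attracting fixed point of $\gamma^{-1}$. Every real quadratic irrationality occurs in this way. Using Lemma \ref{fixlem}, we shift $F$ so that $G=F^{-1}$ is a contraction at $\theta$. Let $E\in\VV_x$ be a simple bundle with $x\in I$, let $v$ be its vector, and set $M=\chi(v,\gamma v)$. Then $M>0$, and $E_n=G^nE$ is a $\theta$-sequence. Its vectors $v_n=\gamma^{-n}v$ satisfy
$$\chi(v_{n+1},v_n)=M,\qquad v_{n-1}+v_{n+1}=Nv_n.$$
The condition $x\in I$ is only a normalization. Indeed, any primitive vector with $\chi(v,\gamma v)>0$ acquires a slope in $I$ after applying a power of $\gamma^{-1}$, and $A_{F,E}$ does not change when $E$ is shifted or replaced by $GE$.

\begin{thm}\label{ppavthm}
Let $A=A_{F,E}$ be as above.

\noindent (a) If $M\ge N$ then $(E_n)$ is strongly ample and $A$ is generated in degrees $1$ and $2$. If $M\ge N+1$ then $A$ is generated in degree $1$. If $M\ge N+2$ then $A$ is Koszul.

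\noindent (b) If $M\le N-2$ then $A$ is not finitely generated. The same holds for $M=N-1$ if $(X,\Theta)$ is a product of three principally polarized varieties of positive dimension. For $N\ge4$ two factors suffice.

\noindent (c) If $(X,\Theta)$ has an elliptic curve as a factor, then $A$ is Koszul only if $M\ge N+2$.
\end{thm}

We need two lemmas. Both are proved by moving a simple bundle $E$, with vector $v=(d,r)$, to a point. Choose $\Psi\in\GG$ with $\Psi(E)\simeq\OO_0$, and lift its matrix to $\SL_2(\Z)$ so that $v\mapsto(1,0)$. Then $\Psi$ acts on slopes by
$$x\mapsto y(x)=y_0+\frac1{r^2(d/r-x)}$$
for some $y_0$. For $V\in\VV_x$ the complex $\RHom(V,E)$ sits in degree $0$ if $x<d/r$, and in degree $g$ if $x>d/r$. Hence
\begin{equation}\label{point}
\Psi(\VV_x)=\VV_{y(x)}\ \text{ for }x<d/r,\qquad\Psi(\VV_x)=\VV_{y(x)}[g]\ \text{ for }x>d/r.
\end{equation}

\begin{lem}\label{sharplem}
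Let $E$ be a simple semihomogeneous bundle with vector $v=(d,r)$. Let $u,u'\in\Q^2$ be vectors of positive rank with slopes $x>d/r>x'$. If
$$\chi(u',u)<\chi(u',v)\chi(v,u)$$
then $L_E(\UU_x)\subset\UU_{x'}$.
\end{lem}

\begin{proof}
Set $y=y(x)$ and $y'=y(x')$. Then
$$y'-y=\frac{\chi(u',u)}{\chi(u',v)\chi(v,u)}<1.$$
By \eqref{point} we have to show that $L_{\OO_0}(K[g])\in\UU_{y'}$ for $K\in\UU_y$. The evaluation map for $\OO_0$ is obtained by tensoring with $\OO_0^\vee\to\OO_X$, and the cone of this morphism is $I_0^\vee$. Hence
$$L_{\OO_0}(K[g])\simeq K(\Theta)\otimes J,\qquad J=I_0(\Theta)^\vee[g-1].$$
The transform of $I_0(\Theta)$ is a nonzero map of line bundles, placed in degrees $0,1$. By \eqref{FM} so is $\Phi(J)$. Thus $J$ is a GV-object. For $V\in\VV_{y'}$ we have $K(\Theta)\otimes V^\vee\in\UU_{y+1-y'}\subset\UU_0$, and Lemma \ref{poslem}(i) finishes the proof.
\end{proof}

\begin{lem}\label{genlem}
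Let $S$ be a set of positive integers. Put $c_n=N-M$ for $n\in S$ and $c_n=N$ otherwise. Define $f_0=0$, $f_1=M$ and $f_{n+1}=c_nf_n-f_{n-1}$. If $f_n>0$ for all $n\ge1$, then
$$\sum_{i\in S,\ i<n}A_iA_{n-i}\ne A_n\qquad\text{for all }n\ge1.$$
\end{lem}

\begin{proof}
Set $z_0=v_0$. For $n\ge1$ set $z_n=z_{n-1}-f_nv_n$ if $n\in S$, and $z_n=z_{n-1}$ otherwise. The recursion for $v_n$ shows by induction that $\chi(v_n,z_n)=f_n$ and $\chi(v_{n+1},z_n)=f_{n+1}$.

We construct morphisms $E_0=Z_0\to Z_1\to\cdots$ with the following properties:
\begin{enumerate}
\item $Z_n$ is a shift of an object of $\VV_x$, where $x$ is the slope of $z_n$;
\item $\Hom(E_{n+1},Z_n)\ne0$;
\item the map $\Hom(E_m,Z_{n-1})\to\Hom(E_m,Z_n)$ is surjective for $m>n$, and it is zero for $m=n\in S$.
\end{enumerate}
Suppose that $Z_{n-1}$ is constructed, and choose $\Psi$ as above for $E_n$. For $m>n$ the object $V_m=\Psi(E_m)$ is a bundle. The matrix of $\Psi$ takes $z_{n-1}$ and $z_n$ to vectors of rank $-f_n$, and $v_{n+1}$ to a vector of rank $M$. So $\Psi(Z_{n-1})$ is a shifted bundle, and by (2) it has the form $W[g]$.

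If $n\notin S$, set $W'=W$. If $n\in S$, set $W'=W(D)$, where $D$ is a theta divisor through $0$. Define $Z_{n-1}\to Z_n$ by applying $\Psi^{-1}$ to $W[g]\to W'[g]$. Then (1) holds. The maps $H^g(X,V_m^\vee\otimes W)\to H^g(X,V_m^\vee\otimes W')$ are surjective, since $W'/W$ is a torsion sheaf. For $n\in S$ the map $\Ext^g(\OO_0,W)\to\Ext^g(\OO_0,W')$ is zero, since $0\in D$. This proves (3). Finally, in view of the signs of the ranks, the inequality $\chi(v_{n+1},z_n)>0$ says that $W'$ has smaller slope than $V_{n+1}$. Hence $\Hom(V_{n+1},W'[g])\ne0$, which is (2).

By (2) and (3), the map $A_n=\Hom(E_n,E_0)\to\Hom(E_n,Z_{n-1})$ is nonzero. It kills all morphisms that factor through some $E_i$ with $i\in S$, $i<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ppavthm}]
(a) Let $\rho>1$ and $\rho^{-1}$ be the eigenvalues of $\gamma$. We have
$$a_m:=\chi(v_{n+m},v_n)=M\,\frac{\rho^m-\rho^{-m}}{\rho-\rho^{-1}},\qquad a_{2m}=a_m(\rho^m+\rho^{-m}).$$
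If $M\ge N$ then $M>\rho-\rho^{-1}$, so $a_{2m}<a_m^2$ for some $m$. Lemma \ref{sharplem} gives $L_{E_n}(\UU_{\mu_{n-m}})\subset\UU_{\mu_{n+m}}$ for all $n\ge m$. Hence the sequence is strongly ample.

For $n\ge2$ the map $A_1\otimes A_{n-1}\to A_n$ is surjective if $L_{E_1}(E_0)\in\UU_{\mu_n}$. Apply Lemma \ref{sharplem} to $E_1$ with $u'=v_n$ and with $u$ close to $v_0$, of slightly smaller slope. We see that surjectivity holds if $a_n<Ma_{n-1}$. Since $a_n=Na_{n-1}-a_{n-2}$, this is true for $n\ge3$ when $M\ge N$, and also for $n=2$ when $M\ge N+1$.

Now let $M\ge N+2$. Set $s_n=1-3^{-n-1}$, so that $s_{n-1}+s_n^{-1}<2$. Let $\nu_n$ be the slope of $u_n=v_n+s_nv_{n+1}$. Then $\mu_n>\nu_n>\mu_{n+1}$, and
$$\frac{\chi(u_n,u_{n-1})}{\chi(u_n,v_n)\chi(v_n,u_{n-1})}=\frac{N+s_{n-1}+s_n^{-1}}M<1.$$
By Lemma \ref{sharplem} and Proposition \ref{Koszulprop}, $A$ is Koszul.

(b) In the notation of Lemma \ref{genlem}, the ratios $q_n=f_{n+1}/f_n$ satisfy $q_n=c_n-q_{n-1}^{-1}$, with $q_0=+\infty$. If $M\le N-2$, take $S$ to consist of all positive integers. Then $q_n\ge1$ for all $n$, so $A$ needs generators in every degree.

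Suppose that $(X,\Theta)$ is a product of $l$ factors. Then $E$ and $F$ are exterior products, and the factors have the same vector $v$ and the same matrix $\gamma$. (For $F$ this is checked on the generators of $\GG$.) By the K\"unneth formula, $A$ is the Segre product of the corresponding algebras:
$$A_n=A^1_n\otimes\cdots\otimes A^l_n.$$
Let $M=N-1$, and let $l=3$, or $l=2$ and $N\ge4$. Take $S$ to be a residue class modulo $l$. If $n\notin S$ and $q_{n-1}\ge1$, then $q_n\ge2$. If $n\in S$ and $q_{n-1}\ge2$, then $q_n\ge1/2$ and $q_{n+1}\ge N-2\ge1$. It follows by induction that $q_{n-1}\ge2$ for all $n\in S$, and that all $q_n$ are positive. So by Lemma \ref{genlem} the spaces
$$A^j_n\Big/\sum_{0<i<n,\ i\equiv j\bmod l}A^j_iA^j_{n-i},\qquad j=1,\dots,l,$$
are nonzero. Their tensor product is a quotient of $A_n/\sum_{0<i<n}A_iA_{n-i}$. Again $A$ needs generators in every degree.

(c) For $g=1$ this is \cite[Thm.~2.4(c)]{P}. For $g>1$, write $A$ as the Segre product of $A'$ and $A''$, where $A'$ comes from the elliptic curve. It is enough to show that $A'$ is Koszul if $A$ is. In that case $A$ is generated in degree $1$, and hence so is $A''$. Fix $n$, and choose $x_1,\dots,x_n\in A''_1$ and a functional $\lambda$ on $A''_n$ with $\lambda(x_1\cdots x_n)=1$.

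In internal degree $n$ the bar complex of $A'$ is the sum of the spaces $A'_{i_1}\otimes\cdots\otimes A'_{i_s}$ with $i_1+\dots+i_s=n$. Tensoring with
$$(x_1\cdots x_{i_1})\otimes\cdots\otimes(x_{n-i_s+1}\cdots x_n)$$
defines a chain map from it to the bar complex of $A$. Multiplying the $A''$-factors together and applying $\lambda$ gives a left inverse. So $\operatorname{Tor}^{A'}_s(k,k)_n$ is a direct summand of $\operatorname{Tor}^A_s(k,k)_n$, and it vanishes for $s\ne n$.
\end{proof}

\begin{rem}
Fix $g$, $\gamma$ and $v$. By the theorem, $A$ is Koszul for all principally polarized varieties of dimension $g$ if and only if $M\ge N+2$. For $g\ge2$ it is finitely generated for all of them if and only if $M\ge N$, with the possible exception of $(g,N,M)=(2,3,2)$, which we leave open. In particular, the bound $M\ge N-1$ of \cite[Thm.~3.2]{P} is special to elliptic curves.
\end{rem}

\section{Pseudo-coherent modules and noncommutative Proj}\label{projsec}

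\subsection{An analogue of Serre's theorem}

Fix a strongly ample $\theta$-sequence $(E_n)$, with algebra $A$. A module is \emph{pseudo-coherent} if it has a resolution by finite sums of the modules $\Ga(E_n)$. The category $\pcproj A$ has these modules as objects, and its morphisms are
$$\varinjlim_m\Hom_A(M_{\ge m},M'_{\ge m}).$$
If $A$ is right coherent, this is the category $\cohproj A$ of coherent modules modulo finite-dimensional ones. A module is \emph{torsion} if it is a union of finite-dimensional submodules, and $\QGr A$ is the quotient of the category of all modules by the torsion ones. We write $M\approx M'$ if $M_{\ge m}\simeq M'_{\ge m}$ for $m\gg0$.

\begin{lem}\label{reslem}
(i) Let $K\in D^{\theta,\le0}$. For $n\gg0$ the fiber $K_1$ of the evaluation map $\Hom(E_n,K)\otimes E_n\to K$ lies in $D^{\theta,\le0}$. If $K\in\CC^\theta$ then $K_1\in\CC^\theta$.

\noindent (ii) Every sheaf $T\in\CC^\theta$ lies in the thick subcategory generated by the $E_n$. If $K'\in D^b(X)$ and $\Ga^j(K')\approx0$ for $i-g\le j\le i$, then $\Hom^i(T,K')=0$.

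\noindent (iii) $\Hom^{<0}(D^{\theta,\le0},D^{\theta,\ge0})=0$.

\noindent (iv) An object $K\in D^b(X)$ lies in $D^{\theta,\le0}$ (resp.\ $D^{\theta,\ge0}$) if and only if $\Ga^i(K)\approx0$ for all $i>0$ (resp.\ $i<0$).
\end{lem}

\begin{proof}
(i) For $n\gg0$ we have $\RHom(E_n,K)=\Hom(E_n,K)\oplus W$, with $W$ in negative degrees. The octahedron axiom shows that $K_1$ is an extension of $L_{E_n}(K)$ by $W[-1]\otimes E_n$. Both objects lie in $D^{\theta,\le0}$. The second assertion follows because $D^{\theta,\ge0}$ is closed under taking fibers.

(ii), (iii) Iterating (i), we get exact triangles
\begin{equation}\label{tower}
K_{j+1}\to P_j\to K_j\to K_{j+1}[1],\qquad K_0=K.
\end{equation}
Here $K_j\in D^{\theta,\le0}\subset D^{\le0}$, and $P_j$ is a finite sum of copies of some $E_n$, where $n$ can be taken arbitrarily large. Suppose that $\Ga^j(K')\approx0$ for $i-m<j\le i$. Then we can arrange that $\Hom(P_j[j],K'[i])=0$ for $j<m$. So every morphism $K\to K'[i]$ factors through the connecting morphism $K\to K_m[m]$.

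If $K=T$ is a sheaf, this connecting morphism is zero for $m=g+1$, because $X$ is smooth of dimension $g$. In particular, $T$ is a direct summand of its fiber, which is built from $P_0,\dots,P_g$. This proves (ii). For (iii), note that $\Hom(K_m[m],K'[i])=0$ for $m\gg0$, since $K'$ is bounded.

(iv) The conditions are clearly necessary. For $D^{\theta,\ge0}$, sufficiency follows from (ii) with $T\in\VV_\mu$, $\mu>\theta$. Suppose that $\Ga^i(K)\approx0$ for $i>0$. By \eqref{incl}, $K\in D^{\theta,\le t}$ for some $t$. If $t>0$, apply (i) to $K[t]$. The source of the evaluation map is zero, so $K\in D^{\theta,\le t-1}$. Repeating this, we reach $t=0$.
\end{proof}

\begin{thm}\label{Serrethm}
Let $(E_n)$ be a strongly ample $\theta$-sequence with algebra $A$.

\noindent (a) The functor $\Ga$ induces an equivalence $\CC^\theta\simeq\pcproj A$.

\noindent (b) There is an equivalence $D(\Qcoh X)\simeq D(\QGr A)$.

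\noindent (c) The following conditions are equivalent:
\begin{enumerate}
\item $A$ is right coherent;
\item $(D^{\theta,\le0},D^{\theta,\ge0})$ is a $t$-structure;
\item the category $\CC^\theta$ is abelian.
\end{enumerate}
\end{thm}

\begin{proof}
(a) \emph{Step 1. For $K\in\CC^\theta$ all modules $\Ga(K)_{\ge m}$ are pseudo-coherent.}
Say that a module is of type $FP_j$ if it has a projective resolution whose terms with numbers $\le j$ are finitely generated. It is enough to show that the modules in question are of type $FP_j$ for all $j$. For $j=-1$ there is nothing to prove.

Assume the claim for some $j$ and all $K$, $m$. Then the simple modules $\Ga(E_n)/\Ga(E_n)_{>n}$ are of type $FP_{j+1}$, and hence so are all finite-dimensional modules. Lemma \ref{reslem}(i) with $n\ge m$ gives an exact sequence
$$0\to\Ga(K_1)\to\Ga(P_0)\to\Ga(K)_{\ge m}\to Q\to0,$$
where $K_1\in\CC^\theta$ and $Q$ is finite-dimensional. The modules $\Ga(P_0)/\Ga(K_1)$ and $Q$ are of type $FP_{j+1}$, so the same is true for $\Ga(K)_{\ge m}$. This argument also shows that finite-dimensional modules are pseudo-coherent.

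\emph{Step 2. For $K\in D^{\theta,\le0}$ and $K'\in\CC^\theta$ the natural map}
$$\Hom(K,K')\to\varinjlim_m\Hom_A(\Ga(K)_{\ge m},\Ga(K')_{\ge m})$$
\emph{is bijective.} Given $m$, choose the triangles \eqref{tower} using only bundles $E_n$ with $n\ge m$. By Lemma \ref{reslem}(iii), the sequence
$$0\to\Hom(K,K')\to\Hom(P_0,K')\to\Hom(P_1,K')$$
is exact. This gives injectivity. A homomorphism $f:\Ga(K)_{\ge m}\to\Ga(K')_{\ge m}$ induces a homomorphism $\Ga(P_0)\to\Ga(K')$. This corresponds to a morphism $P_0\to K'$ vanishing on $P_1$, and hence to a morphism $\varphi:K\to K'$. The sequence
\begin{equation}\label{pres}
\Ga(P_1)\to\Ga(P_0)\to\Ga(K)\to0
\end{equation}
is exact in large degrees. So $\Ga(\varphi)=f$ in large degrees.

\emph{Step 3. Essential surjectivity.} A pseudo-coherent module $M$ has a resolution $\Ga(P_\bullet)$, where $P_\bullet$ is a complex of finite sums of the $E_n$. For $j>2g$ let $K^{(j)}$ be the complex $P_j\to\cdots\to P_0$, placed in degrees $-j,\dots,0$. Then $\Ga(K^{(j)})\approx M$, and $\Ga^i(K^{(j)})\approx0$ for $i\ne0,-j$. Lemma \ref{reslem}(ii) shows that for every point $x$
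$$H^l(K^{(j)}\otimes k(x))\simeq\Hom^{l+g}(\OO_x,K^{(j)})=0\qquad\text{for }-j<l<-g.$$
So $K^{(j)}$ has no cohomology sheaves in these degrees. Since $j$ is arbitrary, $P_\bullet$ is quasi-isomorphic to the bounded complex $K=\tau^{\ge-g}P_\bullet$.

The fiber of $K^{(j)}\to K$ is a sheaf placed in degree $-j$. As $j>2g$, we get $\Ga^i(K)\simeq\Ga^i(K^{(j)})$ for $i\ge-g$, while $\Ga^i(K)=0$ for $i<-g$. Therefore $\Ga(K)\approx M$, and $K\in\CC^\theta$ by Lemma \ref{reslem}(iv).

(b) The modules $\Ga(E_n)_{\ge m}$ are finitely generated by Step 1, so the torsion modules form a localizing Serre subcategory. Hence $D(\QGr A)=D(A)/\mathcal T$, where $\mathcal T$ consists of the complexes with torsion cohomology. Let $R:D(\Qcoh X)\to D(A)$ be the derived functor of $\Ga$, and let $\Lambda$ be its left adjoint, the derived tensor product with $\bigoplus E_n$. Both functors commute with direct sums, and $\Lambda(\Ga(E_n))=E_n$.

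If $M$ is finite-dimensional, then $\Lambda(M)$ is the object $K$ of Step 3, which is zero by Step 2. Passing to direct limits, we see that $\Lambda$ kills all torsion modules. Since it preserves $D^{\le0}$, it kills the bounded above complexes in $\mathcal T$. Every complex is the homotopy colimit of its truncations $\tau^{\le m}$, so $\Lambda(\mathcal T)=0$.

The cone of $M\to R\Lambda(M)$ lies in $\mathcal T$ for the generators $M=\Ga(E_n)$, and hence for all $M\in D(A)$. Thus $\Lambda$ induces a fully faithful functor on $D(A)/\mathcal T$. Its image is a localizing subcategory containing the $E_n$. By Lemma \ref{reslem}(ii) it contains all large powers of an ample line bundle, and these generate $D(\Qcoh X)$.

(c) Clearly (2) implies (3). Assume (3). A homomorphism of finitely generated projective modules has the form $\Ga(\varphi)$ for a morphism $\varphi$ in $\CC^\theta$. Since $E_n\in\CC^\theta$, its kernel is $\Ga(\ker\varphi)$. This module is finitely generated by Step 1, and so are the modules $\Ga(E_n)_{>n}$. This proves (1).

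Assume (1), and let $K\in D^{\theta,\le0}$. Finitely presented modules are now pseudo-coherent. So by \eqref{pres} and (a) we have $\Ga(K)\approx\Ga(H)$ for some $H\in\CC^\theta$. By Step 2 this isomorphism comes from a morphism $K\to H$. Its fiber lies in $D^{\theta,\le-1}$ by Lemma \ref{reslem}(iv). Now any $K\in D^b(X)$ lies in some $D^{\theta,\le t}$. Applying this construction successively in degrees $t,t-1,\dots,1$, we get a morphism $K'\to K$ with $K'\in D^{\theta,\le0}$ and with cone in $D^{\theta,\ge1}$. Together with Lemma \ref{reslem}(iii) this proves (2).
\end{proof}

In particular, Theorem \ref{Serrethm} applies to all the algebras of Theorem \ref{ppavthm} with $M\ge N$.

\subsection{Koszul coordinate algebras of $\CC^\theta$}

We can now prove the main result.

\begin{thm}\label{mainthm}
Let $X$ be an abelian variety of dimension $g$, let $\theta\in\NS(X)_\R$, and let $F$ be an autoequivalence of $D^b(X)$ such that $F^{-1}$ is a contraction at $\theta$. Then there is a simple semihomogeneous bundle $E\in\CC^\theta$ such that $(F^{-n}E)$ is a strongly ample $\theta$-sequence and $A=A_{F,E}$ is Koszul. One has
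$$\CC^\theta\simeq\pcproj A,\qquad D(\Qcoh X)\simeq D(\QGr A).$$
If $g\le2$ then $A$ is right coherent and $\CC^\theta\simeq\cohproj A$.

For an arbitrary $\theta\in\NS(X)_\R$ there is a strongly ample $\theta$-sequence whose $\Z$-algebra has the same properties.
\end{thm}

\begin{proof}
Let $G=F^{-1}$, and let $\nu$ be as in the definition of a contraction. By Lemma \ref{twistlem} there is a simple $E\in\VV_\mu$ with $G\nu<\mu<\nu$ and $L_E(\UU_\nu)\subset\UU_{G\nu}$. Set $E_n=G^nE$ and $\nu_n=G^{n+1}\nu$. Then $\nu_{n-1}>G^n\mu>\nu_n$, so $(E_n)$ is a $\theta$-sequence. Applying $G^n$ we get $L_{E_n}(\UU_{\nu_{n-1}})\subset\UU_{\nu_n}$.

For arbitrary $\theta$, choose rational classes $\nu_{-1}>\nu_0>\cdots$ converging to $\theta$, and obtain $E_n$ from Lemma \ref{twistlem} applied to $\nu_n<\nu_{n-1}$. In both cases the assertions follow from Proposition \ref{Koszulprop}, Theorem \ref{Serrethm} and, for $g\le2$, Theorem \ref{surfthm}.
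\end{proof}

\subsection{Failure of coherence}

Finally, we show that the restriction $g\le2$ cannot be removed. The first example where the $t$-structure does not exist is due to \cite[Thm.~1.5 and Sec.~6.4]{HJLY}, on the Jacobian of a complex plane quartic. The example below has the same mechanism: we compose two self-dualities, one of which comes from a reflexive sheaf of rank two. It lives on powers of an arbitrary elliptic curve and works in every characteristic.

\begin{prop}\label{noncohprop}
Let $B$ be an elliptic curve and let $g\ge3$. There is a class $\theta\in\NS(B^g)_\R$ with real multiplication for which the equivalent conditions of Theorem \ref{Serrethm}(c) fail. In particular, $\CC^\theta$ is not equivalent to $\cohproj A$ for any coherent algebra $A$.
\end{prop}

\begin{proof}
First let $X=B^3$. We use the product polarization to identify $\hat X$ with $X$, and to view symmetric rational matrices as N\'eron--Severi classes.

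\emph{Step 1. A reflexive sheaf.} Let $V$ be the exterior product of a stable bundle of rank $2$ and degree $1$ with two line bundles of degree $1$. It has slope $Q=\diag(\frac12,1,1)$, and $\chi(V)=1$. Consider the embedding
$$i:B^2\to X,\qquad(x,y)\mapsto(y,\ x+2y,\ 2x-y).$$
Its image is the kernel of $w^t:X\to B$, where $w^t=(5,-2,1)$. So it is a divisor of class $ww^t$ with trivial normal bundle. Let $W$ be a line bundle giving the product polarization on $B^2$.

We have $i^tQi=\diag(5,\frac{11}2)$, so the bundle $i^*V\otimes W^{-1}$ has slope $\diag(4,\frac92)$. It is globally generated by the example after Lemma \ref{poslem}, and it has $c_2=36$. Hence a general section $s$ has a finite nonempty zero scheme. Since $\Ext^1(i_*W,V)=H^0(B^2,i^*V\otimes W^{-1})$, this section defines an extension
$$0\to V\to K\to i_*W\to0.$$
Locally near the divisor, $K$ is the cokernel of $(s_1,s_2,z):\OO\to\OO^3$, where $z$ is an equation of the divisor and $s_1,s_2$ lift the components of $s$. So $K$ has rank $2$ and homological dimension $1$, and it fails to be locally free exactly on a finite nonempty set. In particular, it is reflexive. Put $C=\det K$. Then $K\simeq\mathcal Hom(K,C)$, and we get an exact triangle
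\begin{equation}\label{selfdual}
T[-2]\to K\to K^\vee\otimes C\to T[-1],
\end{equation}
where $T=\mathcal Ext^1(K,C)$ is a nonzero sheaf of finite length.

\emph{Step 2. The contraction.} The transforms $\Phi(V)$ and $\Phi(i_*W)$ are line bundles of classes $-Q^{-1}$ and $-ii^t$. Hence $\Phi(K)$ is a bundle of rank $2$. Put $C'=(\det\Phi(K))^{-1}$. The classes of $C$ and $C'$ are
$$c=2Q+ww^t,\qquad c'=Q^{-1}+ii^t.$$
Since $i^tw=0$, we have $c'c=2+2ii^tQ+Q^{-1}ww^t$. The two columns of $i$ and the vector $Q^{-1}w$ are eigenvectors of this matrix, with eigenvalues $12$, $13$ and $57$. So Lemma \ref{CClem} gives a contraction $G$ at a class $\theta<-c'^{-1}$, with $G^n0\to\theta$.

Apply $\Phi\circ(\otimes C')\circ\Phi[3]$ to \eqref{selfdual}. Since $\Phi(K)\otimes C'\simeq\Phi(K)^\vee$, this functor takes $K$ to $\KK=K^\vee[3]$ by \eqref{FM}. We obtain an exact triangle
$$U[1]\to\KK\to G\KK\to U[2],\qquad U\in\VV_{-c'^{-1}}.$$
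All $G^nU$ are semihomogeneous bundles of slope $>\theta$. By the octahedron axiom, the fiber of the composition $\KK\to G\KK\to\cdots\to G^n\KK$ has the form $Z_n[1]$, and there are exact sequences of bundles
$$0\to Z_n\to Z_{n+1}\to G^nU\to0$$
compatible with the morphisms $Z_n[1]\to\KK$.

\emph{Step 3. An infinitely generated module.} Since $K\in\UU_0$, Serre duality gives $\Hom^{<0}(\VV_0,\KK)=0$. Hence $\Hom^{<0}(\VV_{G^n0},G^n\KK)=0$. Let $V'\in\VV_\mu$ with $\mu>\theta$. By Lemma \ref{poslem}(iii) we get $\Hom^{<0}(V',G^n\KK)=0$ for $n\gg0$, and so
\begin{equation}\label{union}
\Hom^{-1}(V',\KK)=\bigcup_n\Hom(V',Z_n).
\end{equation}
Take any strongly ample $\theta$-sequence. By \eqref{union}, the module $\Ga^{-1}(\KK)$ is the union of the submodules $\Ga(Z_n)$. This chain is strictly increasing, because $\Ga(Z_{n+1})/\Ga(Z_n)\approx\Ga(G^nU)\not\approx0$. So $\Ga^{-1}(\KK)$ is not finitely generated.

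If the $t$-structure existed, it would be bounded by \eqref{incl}. We would then have $\Ga^{-1}(\KK)\approx\Ga(H)$, where $H\in\CC^\theta$ is the cohomology of $\KK$ in degree $-1$. By Step 1 in the proof of Theorem \ref{Serrethm}, the module $\Ga^{-1}(\KK)$ would be finitely generated. This is a contradiction.

For $g>3$, replace $C$ and $C'$ by their exterior products with line bundles of degree $3$ on the remaining factors. The new eigenvalues of $c'c$ equal $9$. Lemma \ref{CClem} gives a class on $B^g$ with real multiplication, and its pull-back under the coordinate embedding $j:B^3\to B^g$ is $\theta$. Applying \eqref{union} to $V'=j^*E_m$, we see that $\Ga^{-1}(j_*\KK)$ is the strictly increasing union of the modules $\Ga(j_*Z_n)$. The same contradiction follows.
\end{proof}

\end{document}
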